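\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\puv}{p_{u,v}}
\newcommand{\puu}{p_{u,u}}
\newcommand{\ruv}{r_{u,v}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Universality and non-convergence of relative mass in random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\puv(t)$ for the transition probabilities of the continuous-time random walk on a graph.
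Regev and Shinkar found a finite Cayley graph on which the relative mass
\[
	\ruv(t) = \frac{\puv(t)}{\puu(t)}
\]
is not monotone in $t$. We show that, up to a rescaling of time, $\ruv$ can uniformly approximate
\emph{any} continuous function with values in $[0,1]$ that starts at $0$ and tends to $1$,
even on finite groups with an Abelian subgroup of index two.
We also show that for every $\eps>0$ there is an infinite Cayley graph of degree $O(1/\eps)$ on which
$\ruv$ crosses the interval $[\eps,1-\eps]$ infinitely many times.
In particular, the strong ratio limit property can fail for a symmetric, finitely supported,
aperiodic random walk on a group.
\end{abstract}

\section{Introduction}

Let $u \neq v$ be two vertices of a connected Cayley graph, and let $\puv(t)$ be the transition
probability from $u$ to $v$ of the continuous-time random walk.
The subject of this note is the \emph{relative mass}
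\[
	\ruv(t) = \frac{\puv(t)}{\puu(t)} \qquad t \geq 0 \; .
\]
On a finite Cayley graph this is a continuous function with values in $[0,1]$,
which starts at $0$ and tends to $1$.
In 2013 Peres asked whether it is non-decreasing on every vertex-transitive graph.
Regev and Shinkar~\cite{RS} showed that it is not, using a lamplighter graph over the hypercube.
Their argument is perturbative, and exhibits a single decrease between two values close to $0$.

The subsequent results on graphs that we know of are positive ones.
Price~\cite{Price} proved monotonicity for all finite weighted Abelian Cayley graphs, and it also holds for
several families of graphs with at most four eigenvalues~\cite{Nica,KN,LZ}.
This leaves open whether some weaker form of monotonicity is always true.
For instance, one could hope to bound the size of a decrease or the number of decreases,
at least for groups that are close to being Abelian.
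Our first result rules this out.

\begin{theorem}\label{thm:universal}
	Let $f:[0,\infty) \to [0,1]$ be continuous, with $f(0)=0$ and $\lim_{t\to\infty} f(t)=1$, and let $\eps>0$.
	Then there exist a finite, connected, simple, unweighted Cayley graph, two vertices $u,v$, and $T>0$ such that
	\[
		|\ruv(Tt) - f(t)| \le \eps \qquad \text{for all } t \ge 0 \; .
	\]
	The group can be taken to be $(\Z_2^n \wr \Z_2) \times \Z_2^m$ for some $n,m$.
	In particular, it is nilpotent of class two and has an Abelian subgroup of index two.
\end{theorem}

The conditions on $f$ are preserved by uniform limits, so the theorem determines the uniform closure of the
set of all time-rescaled relative masses of finite Cayley graphs. By Price's theorem, the index two cannot be lowered.

On infinite Cayley graphs, a much weaker property than monotonicity is already in question:
\begin{quote}
Does $\ruv(t)$ always have a limit as $t \to \infty$?
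\end{quote}
For aperiodic walks in discrete time, the existence of these limits is called the \emph{strong ratio limit property}.
For symmetric finitely supported walks it holds on amenable groups (Avez~\cite{Avez}) and on
hyperbolic groups (Gou\"ezel~\cite{Gouezel}).
Whether it holds for all random walks on groups is recorded as unknown in~\cite{DDG} and,
in March 2026, in~\cite{DGP}.
The closest negative result we know of is Kozma's counterexample~\cite{Kozma} to the graph version of
a conjecture of Davies. There the ratio that fails to converge is $p_{u,u}/p_{v,v}$, which is identically $1$ on
a vertex-transitive graph. Our second result answers the question in the negative.

\begin{theorem}\label{thm:no limit}
	For every $\eps \in (0,1/2)$ there exist an infinite, connected, simple, unweighted Cayley graph
	of degree $O(1/\eps)$ and two adjacent vertices $u,v$ such that
	\[
		\liminf_{t\to\infty} \ruv(t) < \eps \qquad \text{and} \qquad \limsup_{t\to\infty} \ruv(t) > 1-\eps \; .
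	\]
	The same holds for the lazy simple random walk in discrete time.
\end{theorem}

The degree is optimal up to a constant factor; see Appendix~\ref{sec:appendix}.
The graphs in Theorem~\ref{thm:universal} have very large degree, but the proof of Theorem~\ref{thm:no limit}
also yields finite examples of bounded degree.

\begin{corollary}\label{cor:finite}
	For every $\eps \in (0,1/2)$ and $k \ge 1$ there exist a finite Cayley graph whose degree is $O(1/\eps)$,
	independently of $k$, two adjacent vertices $u,v$, and times $t_1 < \dots < t_{2k}$ such that
	$\ruv(t_i) > 1-\eps$ for odd $i$ and $\ruv(t_i) < \eps$ for even $i$.
\end{corollary}

The plan for Theorem~\ref{thm:no limit}, namely to have two parts of the graph take turns in dominating
the return probability, is that of~\cite{Kozma}. To carry it out in a group we use a phase transition for walks on
$\Z^d * \Z^d$, known from the work of Cartwright~\cite{Cartwright} and of Candellero and Gilch~\cite{CG}.
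We also use limits and diagonal products of marked groups, which are established tools for
producing oscillating behavior (see, e.g.,~\cite{KP,BE,BZ}).

We do not know whether the group in Theorem~\ref{thm:no limit} can be finitely presented,
or whether the degree in Theorem~\ref{thm:universal} can be bounded in terms of $\eps$ alone.

\subsection{Some basic facts about random walks on Cayley graphs}

Let $G$ be a group with identity $e$, and let $w:G \setminus\{e\} \to [0,\infty)$ be finitely supported with $w(s)=w(s^{-1})$.
For $s \in G$ define the unitary operator $R_s$ on $\ell^2(G)$ by $R_s\phi(g) = \phi(gs)$.
The weighted Cayley graph has Laplacian $L = \sum_s w(s)(I-R_s)$, and $\puv(t) = e^{-tL}(u,v)$.
We always start the walk at $u=e$, and abbreviate
\[
	p_t(g) = p_{e,g}(t) \; , \qquad r_g(t) = r_{e,g}(t) \; .
\]
Multiplying $w$ by a constant only rescales time. The unweighted Cayley graph with generating set $S$ is the case
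where $w = 1/|S|$ on $S$.

Since $e^{-tL}$ is positive semidefinite with constant diagonal, we have $0 \le r_g(t) \le 1$,
and hence $p_t(e) \ge 1/|G|$ when $G$ is finite.
With $|w| = \sum_s w(s)$, the walk makes no jump before time $t$ with probability $e^{-|w|t}$, so
\begin{equation}\label{eq:small t}
	r_g(t) \le e^{|w|t}-1 \qquad \text{for } g \ne e \; .
\end{equation}

Now suppose that the graph is unweighted. Let $P = I-L$ be the transition operator of the simple random walk,
and let $\psi_t = p_{t/2}/\|p_{t/2}\|_2 \in \ell^2(G)$. Then
\begin{equation}\label{eq:psi}
	r_g(t) = \langle R_g \psi_t, \psi_t \rangle
	\qquad \text{and} \qquad
	\lim_{t \to \infty} \big\| P\psi_t - \|P\| \psi_t \big\|_2 = 0 \; .
\end{equation}
The first identity follows from $p_t = p_{t/2} * p_{t/2}$ and $p_{t/2}(x) = p_{t/2}(x^{-1})$.
For the second, let $\nu$ be the spectral measure of $P$ at $\delta_e$. Its support is the whole spectrum, because $P$ commutes
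with left translations. The top of the spectrum is $\|P\|$, because $P$ has non-negative entries.
The spectral measure at $\psi_t$ is proportional to $e^{tx}\,d\nu(x)$, and therefore concentrates at $\|P\|$.
Finally, we will use Kesten's theorem~\cite{Kesten} that $\|P\|=1$ if and only if $G$ is amenable.

\section{Prescribing the asymmetry of a walk on an Abelian group}

Let $A = \Z_2^n \times \Z_2^n$, and let $\sigma$ be the automorphism that exchanges the two factors.
Given a weight function $w$ on $A$, each character $\chi$ of $A$ is an eigenfunction of the Laplacian, with eigenvalue
\[
	V(\chi) = \sum_{x \ne 0} w(x)(1-\chi(x)) \; .
\]
Write $\chi^\sigma = \chi \circ \sigma$, and define the \emph{asymmetry} of $\chi$ as
\[
	\Delta(\chi) = \frac{V(\chi^\sigma) - V(\chi)}{2} \; .
\]
We use $\Pr_t$ and $\E_t$ for a random character chosen with probability proportional to $e^{-tV(\chi)}$,
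that is, to its contribution to the return probability at time $t$.
In this section we show that the typical value of $\Delta$ can be made to follow a prescribed function of $t$.

\begin{lemma}\label{lemma:asymmetry}
	Let $D:\R \to [0,\infty)$ be a non-zero continuous function with compact support in $(0,\infty)$, and let $\delta>0$.
	There is $c>0$ such that for every sufficiently large $K$ there are $n \ge 1$ and a weight function on $A$,
	whose support generates $A$, satisfying
	\[
		\Pr\nolimits_t\big[\, |\Delta/K - D(t)| > \delta \,\big] \le e^{-cK} \qquad \text{for all } t \ge 0 \; .
	\]
\end{lemma}

The building block is a pair of large cliques of the same size, one of which mixes abruptly at time $a$ and
the other at a later time $b$. Such a pair contributes to the asymmetry only when $a<t<b$.

\begin{proof}
	Choose an integer $\ell \ge 2$ so large that $3\|D\|_\infty/\ell \le \delta/2$, that $|D(s)-D(t)| \le \delta/2$
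	whenever $|s-t| \le 1/\ell$, and that, with $h = 1/\ell^2$, the finite set $J = \{ i \in \Z : D(ih)>0\}$ is non-empty.
	For $i \in J$ let
	\[
		a_i = ih \; , \qquad b_i = (i+\ell)h \; , \qquad
		\theta_i = \frac{2D(ih)/\ell}{1/a_i - 1/b_i} \; .
	\]
	These numbers are positive and do not depend on $K$.
	Put $\lambda_i = K\theta_i/a_i$ and $\mu_i = K\theta_i/b_i$, and let $N_i$ be the least power of $2$ with $N_i - 1 \ge e^{K\theta_i}$.
	Note that $N_i - 1 \le 3e^{K\theta_i}$.

	Let $B_i$ be the elementary Abelian group of order $N_i$, and let $\Z_2^n = \prod_{i \in J} B_i$.
	Give weight $\lambda_i/N_i$ to each non-zero element of $B_i \times \{0\}$,
	and weight $\mu_i/N_i$ to each non-zero element of $\{0\} \times B_i$.
	Let $\xi_i,\eta_i \in \{0,1\}$ indicate whether $\chi$ is non-trivial on the first and on the second of these subgroups, respectively.
	Then $V = \sum_i (\lambda_i\xi_i + \mu_i\eta_i)$, and since $\lambda_i - \mu_i = 2KD(ih)/\ell$,
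	\begin{equation}\label{eq:Delta}
		\frac{\Delta}{K} = \frac{1}{\ell} \sum_{i \in J} D(ih)(\eta_i - \xi_i) \; .
	\end{equation}
	Under $\Pr_t$ the indicators are independent. The odds in favor of $\xi_i=1$ are $(N_i-1)e^{-t\lambda_i}$, which is between
	$e^{\lambda_i(a_i-t)}$ and $3e^{\lambda_i(a_i-t)}$. The same holds for $\eta_i$, with $\mu_i,b_i$ in place of $\lambda_i,a_i$.

	Fix $t \ge 0$, and let $j$ be an integer nearest to $t/h$.
	We have $|a_i - t| \ge h/2$ unless $i=j$, and $|b_i-t| \ge h/2$ unless $i = j-\ell$.
	Hence, except with probability at most $6\sum_{i \in J} e^{-\mu_i h/2}$, all $i \in J \setminus \{j-\ell,j\}$ satisfy
	$\xi_i = \mathbf{1}_{t<a_i}$ and $\eta_i = \mathbf{1}_{t<b_i}$.
	For large $K$ this error bound, which does not involve $t$, is at most $e^{-cK}$ for some $c>0$ independent of $K$.
	Outside the exceptional event, \eqref{eq:Delta} gives
	\[
		\Big| \frac{\Delta}{K} - \frac{1}{\ell}\sum_{j-\ell<i<j} D(ih) \Big| \le \frac{2\|D\|_\infty}{\ell} \; .
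	\]
	The last sum has $\ell-1$ terms, and each of the points $ih$ in it is within $1/\ell$ of $t$.
	Therefore $|\Delta/K - D(t)| \le 3\|D\|_\infty/\ell + \delta/2 \le \delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:universal}}

We construct a weighted graph that works away from $t=0$, then correct it near $t=0$, and finally remove the weights.
We may assume that $\eps<1/2$, and it is enough to achieve error $5\eps$.

Choose $0<3a<b$ such that $f \le \eps$ on $[0,3a]$ and $f \ge 1-\eps$ on $[b,\infty)$.
Let $\tilde f = \min(\max(f,\eps),1-\eps)$, and define
\[
	D(t) = \frac{t}{\artanh \tilde f(t)} \qquad a \le t \le b \; .
\]
Extend $D$ continuously so that it is linear on $[a/2,a]$ and on $[b,b+1]$, and zero outside $[a/2,b+1]$.
Choose $0<\delta<\min_{[a,b]} D$ such that
\begin{equation}\label{eq:delta}
	\Big| \tanh\Big(\frac{t}{D(t) \pm \delta}\Big) - \tilde f(t) \Big| \le \frac{\eps}{2} \qquad a \le t \le b \; .
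\end{equation}
For large $K$, let $A$ and $w$ be given by Lemma~\ref{lemma:asymmetry}, and set $\gamma = 2\sqrt{K}$.
Our group is
\[
	G_0 = (A \rtimes \langle \sigma \rangle) \times \langle z \rangle = (\Z_2^n \wr \Z_2) \times \Z_2 \; .
\]
The elements of $A$ keep their weights, and each of $\sigma$ and $\sigma z$ gets weight $\gamma/2$.
The resulting graph is connected, and the relative mass at $z$ can be computed exactly.

\begin{claim}\label{claim:formula}
	For all $t \ge 0$,
	\[
		\frac{1+r_z(t)}{1-r_z(t)} = \E_t\big[\Phi(t,\Delta)\big] \; ,
		\qquad \text{where} \qquad
		\Phi(t,x) = \frac{\cosh\big(t\sqrt{x^2+\gamma^2}\big)}{\cosh(tx)} \; .
	\]
\end{claim}

We postpone the proof and first apply the claim. The function $\Phi$ has the following properties.
\begin{enumerate}
	\item $1 \le \Phi(t,x) \le e^{\gamma t}$, since $\log\cosh$ is increasing and $1$-Lipschitz on $[0,\infty)$.
	\item $\Phi$ is non-decreasing in $t$ and non-increasing in $|x|$. This follows by differentiating $\log \Phi$,
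	since for $t>0$ the function $y\tanh(ty)$ increases in $y>0$, while $\tanh(ty)/y$ decreases.
	\item As $K \to \infty$ we have $\Phi(t,Kx) \to e^{2t/x}$, uniformly on compact subsets of $(0,\infty)^2$,
	since $\sqrt{K^2x^2+4K} - Kx \to 2/x$.
\end{enumerate}
By Items 1 and 2 and Lemma~\ref{lemma:asymmetry}, for $t \in [a,b]$ we have
\begin{equation}\label{eq:sandwich}
	(1-e^{-cK})\,\Phi\big(t,K(D(t)+\delta)\big)
	\le \frac{1+r_z(t)}{1-r_z(t)}
	\le \Phi\big(t,K(D(t)-\delta)\big) + e^{2b\sqrt{K}-cK} \; .
\end{equation}
The equation $(1+r)/(1-r) = e^{2y}$ is equivalent to $r = \tanh y$. So Item 3 and~\eqref{eq:delta} show that
$|r_z - \tilde f| \le \eps$ on $[a,b]$ when $K$ is large.
For $t \ge b$ we have $0 \le D(t) \le D(b)$. By Item 2, the lower bound in~\eqref{eq:sandwich} for time $b$ is then also
a lower bound at time $t$, and for large $K$ it gives $r_z(t) \ge \tilde f(b) - \eps = 1-2\eps$.
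We can therefore fix $K$ such that
\begin{equation}\label{eq:away from 0}
	|r_z(t) - f(t)| \le 2\eps \qquad \text{for all } t \ge a \; .
\end{equation}

Informally, the walk can reach $z$ only by moving between the two cosets of $A \times \langle z \rangle$.
A character with large asymmetry decays much faster on one coset than on the other, and this suppresses such moves.

\begin{proof}[Proof of Claim~\ref{claim:formula}]
	For $g \in A \rtimes \langle\sigma\rangle$ let $p_t^{\pm}(g) = p_t(g) \pm p_t(gz)$.
	The quantity to be computed is $p_t^+(e)/p_t^-(e)$.
	Restricting the Laplacian to functions that are even or odd under $z$, we get $p^\pm_t = e^{-tL_\pm}\delta_e$, where
	\[
		L_+ = L_A + \gamma(I - R_\sigma) \; , \qquad L_- = L_A + \gamma I \; , \qquad L_A = \sum_{x \in A \setminus \{0\}} w(x)(I-R_x) \; .
	\]
	In particular,
	\begin{equation}\label{eq:minus}
		p_t^-(e) = \frac{e^{-\gamma t}}{|A|} \sum_\chi e^{-tV(\chi)} \; .
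	\end{equation}

	For a character $\chi$, consider the functions given by $\phi(x) = \alpha\chi(x)$ and $\phi(x\sigma) = \beta\chi(x)$ for $x \in A$.
	They form a subspace that is invariant under $L_+$. In the coordinates $(\alpha,\beta)$, the operator $L_+$ acts on it as
	\[
		\begin{pmatrix} V(\chi)+\gamma & -\gamma \\ -\gamma & V(\chi^\sigma)+\gamma \end{pmatrix}
		= (\bar V+\gamma) I - \begin{pmatrix} \Delta & \gamma \\ \gamma & -\Delta \end{pmatrix} ,
	\]
	where $\bar V = (V(\chi)+V(\chi^\sigma))/2$. The square of the last matrix is $\Omega^2 I$, with $\Omega = \sqrt{\Delta^2+\gamma^2}$.
	Since $\delta_e$ is the average over $\chi$ of the functions with $(\alpha,\beta) = (1,0)$, we obtain
	\[
		p_t^+(e) = \frac{e^{-\gamma t}}{|A|} \sum_\chi e^{-t\bar V}\Big( \cosh(t\Omega) + \frac{\Delta}{\Omega}\sinh(t\Omega) \Big) \; .
	\]
	The involution $\chi \mapsto \chi^\sigma$ preserves $\bar V$, $\Omega$ and $\Phi(t,\Delta)$, and changes the sign of $\Delta$.
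	Thus the terms containing $\sinh$ cancel, and the sum equals
	\[
		\sum_\chi e^{-t\bar V}\cosh(t\Delta)\,\Phi(t,\Delta)
		= \sum_\chi e^{-t\bar V}e^{t\Delta}\,\Phi(t,\Delta)
		= \sum_\chi e^{-tV(\chi)}\,\Phi(t,\Delta) \; .
	\]
	Comparing with~\eqref{eq:minus} proves the claim.
\end{proof}

\paragraph{Correcting the graph for small times.}
Let $N=2^k$ and $\lambda = (\log N)/(2a)$, and give every non-zero element of $\Z_2^k$ weight $\lambda/N$.
The relative mass at any non-zero $y \in \Z_2^k$ is the increasing function
\[
	q(t) = \frac{1-e^{-\lambda t}}{1+(N-1)e^{-\lambda t}} \; .
\]
As $e^{-\lambda a} = N^{-1/2}$, we can fix $k$ such that $q(a) \le \eps$ and $q(3a) \ge 1-\eps$.
Run the two walks independently on $G = G_0 \times \Z_2^k$, and let $v = (z,y)$, so that $r_v = r_z q$.
On $[0,a]$ both $r_v$ and $f$ lie in $[0,\eps]$. By~\eqref{eq:away from 0}, on $[a,3a]$ they both lie in $[0,3\eps]$,
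and on $[3a,\infty)$ they differ by at most $3\eps$. Hence $|r_v - f| \le 3\eps$ everywhere.

\paragraph{Removing the weights.}
We use the clique blow-up of~\cite{RS}, with an estimate that is uniform in time.
From now on $w$ denotes the weight function on $G$, and $S$ its support. Note that $S$ consists of involutions.

A small perturbation of the weights on $S$ changes $r_v$ by a uniformly small amount. On bounded time intervals this is clear,
and for large times it holds because the spectral gap stays bounded away from $0$.
So at the cost of an additional error $\eps$ we may take the weights to be rational, and after rescaling time, to be integers.

Let $U$ be an elementary Abelian $2$-group of large order $M$. For each $s \in S$ choose $U_s \subseteq U$ of size $w(s)$.
Consider the Cayley graph of $G \times U$ with the generators
\[
	\{(s,j) : s \in S,\ j \in U_s\} \;\cup\; \{(e,j) : j \in U \setminus \{0\}\} \; .
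\]
These are distinct involutions that generate $G \times U$, so the graph is simple and connected.
Give them all weight $1$, which differs from the unweighted normalization only by a rescaling of time.
Let $L',p',r'$ refer to this graph, and let $L'',p'',r''$ refer to the possibly disconnected graph that has only the generators of the first kind.
Then $L' = L'' + M(I-\Pi)$, where $\Pi$ is the projection that averages over $U$.
The operators $\Pi$ and $L''$ commute, and the walk generated by $L''$ projects to our walk on $G$. Therefore
\[
	p'_t(g,0) = e^{-Mt} p''_t(g,0) + (1-e^{-Mt})\,\frac{p_t(g)}{M} \; .
\]
It follows that $r'_{(v,0)}(t)$ is a convex combination of $r''_{(v,0)}(t)$ and $r_v(t)$, both of which lie in $[0,1]$.
Since $p_t(e) \ge 1/|G|$, the coefficient of $r''_{(v,0)}(t)$ is at most $M|G|/(e^{Mt}-1)$.

Define $t_0>0$ by $e^{|w|t_0}-1 = \eps$. For $t \le t_0$, both $r''_{(v,0)}(t)$ and $r_v(t)$ are at most $\eps$ by~\eqref{eq:small t}.
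For $t \ge t_0$, the coefficient above is at most $\eps$ once $M$ is large.
Hence $|r'_{(v,0)} - r_v| \le \eps$ everywhere, and Theorem~\ref{thm:universal} follows. \qed

\section{A corner in the norm of the walk on \texorpdfstring{$\Z^d * \Z^d$}{a free product}}

Let $\Gamma = \Gamma_1 * \Gamma_2$ be the free product of two copies of $\Z^d$, and let $S_i$ consist of
the $2d$ standard generators of $\Gamma_i$. On $\ell^2(\Gamma)$ define
\[
	P_i = \frac{1}{2d}\sum_{s \in S_i} R_s \; , \qquad \rho(x,y) = \|xP_1+yP_2\| \quad (x,y \in \R) \; .
\]
Let $\pi_n$ be the probability that the discrete-time simple random walk on $\Z^d$ first returns to its starting point at step $n$, and put
\[
	\kappa = \sum_{n \ge 2} n\pi_n \; .
\]
In this section we show that $\rho(x,y)$ depends only weakly on the smaller of two positive weights, however close it is to the larger one.

\begin{lemma}\label{lemma:corner}
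	We have $\kappa = O(1/d)$ as $d \to \infty$. If $\kappa<1$, then for all $0<y\le 1$,
	\[
		\rho(1,y) \ge 1 \qquad \text{and} \qquad \rho(1,1) - \rho(1,y) \le \kappa(1-y) \; .
	\]
\end{lemma}

\begin{remark}
Since $\rho$ is symmetric and homogeneous, the lemma implies that for large $d$ it is not differentiable at $(1,1)$.
This is the point at which the return probabilities switch from being governed by one free factor to being governed by the other~\cite{CG}.
The formula for $\rho$ below is an instance of the known theory of walks on free products (see~\cite[Section 9]{Woess}).
We include a direct proof.
\end{remark}

For $\zeta \ge 1$ let $F(\zeta) = \sum_{n \ge 2} \pi_n \zeta^{1-n}$. If $\kappa<1$, then $\zeta - F(\zeta)$ increases continuously
from $1-F(1)>0$ to infinity.

\begin{claim}\label{claim:norm}
	Suppose that $\kappa<1$ and $0<y\le1$, and let $\zeta \ge 1$ be the solution of $y(\zeta - F(\zeta)) = 1-F(1)$.
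	Then $\rho(1,y) = 1+yF(\zeta)$.
\end{claim}

\begin{proof}
	Let $Q$ be the transition operator of the simple random walk on $\Z^d$, and let $\tau \ge 0$ be the first time at which this walk is at $0$.
	Define $u_\zeta(x) = \E_x[\zeta^{-\tau}; \tau<\infty]>0$, where $x$ is the starting point.
	Then $u_\zeta(0)=1$, and conditioning on the first step gives
	\[
		Qu_\zeta(x) = \zeta u_\zeta(x) \quad (x \ne 0) \; , \qquad Qu_\zeta(0) = F(\zeta) \; .
	\]
	The same holds with $1$ in place of $\zeta$. An excursion of length $n$ from $0$ can be cut at any of its $n-1$ interior times,
	and reversing the first piece produces two paths from a common point $x \neq 0$, each stopped on hitting $0$.
	This correspondence is a bijection that preserves probabilities, so
	\begin{equation}\label{eq:l2}
		\sum_{x \ne 0} u_\zeta(x)^2 \le \sum_{x \ne 0} u_1(x)^2 = \sum_n (n-1)\pi_n \le \kappa \; .
	\end{equation}

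	Put $E = 1+yF(\zeta)$. By the choice of $\zeta$ we also have $E = F(1)+y\zeta$.
	Write $g \in \Gamma$ as a reduced word, whose letters are non-zero elements taken alternately from the two factors.
	Let $h(g)$ be the product of $u_1(x)$ over its letters $x \in \Gamma_1$ and of $u_\zeta(x)$ over its letters $x \in \Gamma_2$, with $h(e)=1$.
	If the last letter of $g$ is in $\Gamma_1$, then $P_1h(g) = h(g)$ and $P_2h(g) = F(\zeta)h(g)$.
	If it is in $\Gamma_2$, then $P_1h(g) = F(1)h(g)$ and $P_2h(g) = \zeta h(g)$. Thus
	\begin{equation}\label{eq:harmonic}
		(P_1+yP_2)h(g) = Eh(g) \qquad \text{for } g \ne e \; ,
	\end{equation}
	while $(P_1+yP_2)h(e) = F(1)+yF(\zeta) \le E$.
	Since $h>0$, and $P_1+yP_2$ is symmetric with non-negative entries, the Schur test gives $\rho(1,y) \le E$.

	For the reverse inequality, let $\Theta$ be the set of reduced words that do not begin with a letter of $\Gamma_1$, including $e$.
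	By~\eqref{eq:l2} we have $1 \le \sum_{g \in \Theta} h(g)^2 \le \sum_{k \ge 0} \kappa^k < \infty$.
	Every element of $\Gamma$ can be written uniquely as $xg$ with $x \in \Gamma_1$ and $g \in \Theta$.
	Given a finitely supported $\phi$ on $\Gamma_1 = \Z^d$, define $\tilde\phi(xg) = \phi(x)h(g)$.
	Then $\tilde\phi \in \ell^2(\Gamma)$ and $\|\tilde\phi\|_2 \ge \|\phi\|_2$.
	All neighbors of an element of $\Theta \setminus \{e\}$ lie in $\Theta$, so by~\eqref{eq:harmonic} the function
	$(P_1+yP_2-E)\tilde\phi$ vanishes outside $\Gamma_1$. On $\Gamma_1$ it equals $Q\phi + yF(\zeta)\phi - E\phi = Q\phi-\phi$.
	Taking $\phi$ to be the indicator of a large box makes $\|Q\phi-\phi\|_2/\|\phi\|_2$ arbitrarily small.
	Hence $E$ is in the spectrum of $P_1+yP_2$, and $\rho(1,y) \ge E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:corner}]
	We start with the bound on $\kappa$.
	Let $Y_d$ be the average of the cosines of $d$ independent uniform angles. The probability that the walk on $\Z^d$ is at its starting point at step $n$
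	is $\E[Y_d^n]$. It vanishes for odd $n$, and for fixed $d$ it is $O((n+1)^{-d/2})$ by the local limit theorem.
	Expanding the fourth power gives $\E[Y_d^4] \le 3/d^2$.
	For $d \ge 9$, the variable $Y_d$ is an average of variables distributed like $Y_9$, so by Jensen's inequality
	its even moments are at most those of $Y_9$. By Cauchy--Schwarz, for even $n \ge 2$,
	\[
		\pi_n \le \E[Y_d^n] \le \E[Y_d^4]^{1/2} \cdot \E[Y_9^{2n-4}]^{1/2} \le \frac{C}{d}\, n^{-9/4}
	\]
	with an absolute constant $C$. Multiplying by $n$ and summing gives $\kappa = O(1/d)$.

	Now suppose that $\kappa<1$, and let $\zeta$ be as in Claim~\ref{claim:norm}. The claim gives $\rho(1,y) \ge 1$ and $\rho(1,1) = 1+F(1)$.
	Since $y\zeta = 1-F(1)+yF(\zeta) \le 1$, we have $y(\zeta-1) \le 1-y$.
	Using also $1-\zeta^{1-n} \le (n-1)(\zeta-1)$, we conclude that
	\begin{align*}
		\rho(1,1)-\rho(1,y) &= (1-y)F(1) + y\big(F(1)-F(\zeta)\big) \\
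		&\le (1-y)\sum_n \pi_n + y(\zeta-1)\sum_n (n-1)\pi_n \le \kappa(1-y) \; . \qedhere
	\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm:no limit}}

We couple the two free factors of $\Gamma$ to two auxiliary groups $H_1,H_2$, and then choose these groups by a Baire category argument.

A \emph{marked group} is a group together with an ordered triple of generators $(a,b,c)$.
A sequence of marked groups $H^{(n)}$ converges to $H$ if every word in the generators and their inverses is,
for all sufficiently large $n$, trivial in $H^{(n)}$ exactly when it is trivial in $H$.
Identifying a marked group with its set of trivial words, we obtain a compact metrizable space.

\begin{lemma}\label{lemma:marked}
	There is a non-empty compact set $\X$ of marked groups in which both the amenable groups and the non-amenable groups are dense.
	Moreover, every $H \in \X$ is a limit of finite marked groups, and its seven elements $e,a^{\pm1},b^{\pm1},c^{\pm1}$ are distinct.
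\end{lemma}

\begin{proof}
	For marked groups $H,H'$, let $H \vee H'$ be the subgroup of $H \times H'$ generated and marked by $(a,a'),(b,b'),(c,c')$.
	A word is trivial in $H \vee H'$ exactly when it is trivial in both groups.
	So $\vee$ is continuous, associative and commutative, $H \vee H = H$, and $H \vee H'$ maps onto both $H$ and $H'$.
	Let $\mathcal{F}$ be the closure of the set of finite marked groups. It is compact and closed under $\vee$.

	For a group $B$ with two given generators $\alpha,\beta$, let $W_n(B)$ be the lamplighter group $B \wr \Z = (\bigoplus_\Z B) \rtimes \Z$,
	marked as follows: $a$ is the lamp $\alpha$ at site $0$, $b$ is the lamp $\beta$ at site $n$, and $c$ is the shift.
	Let $\F_2$ be the free group on $\alpha,\beta$, and let $\Lambda = W_0(\Z^2)$, with the standard generators of $\Z^2$.

	We first check that $W_n(\F_2) \to \Lambda$ as $n \to \infty$. In a word of length less than $n/2$, the letters $a^{\pm1}$ and the letters $b^{\pm1}$
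	act on disjoint sets of sites. Such a word is therefore trivial in $W_n(\F_2)$ exactly when the lamplighter returns to $0$ and,
	for each position of the lamplighter, the exponents of $a$ read at that position sum to zero, as do the exponents of $b$.
	This is also the condition for being trivial in $\Lambda$.

	Next, if $B$ is finite then $W_n(B) \in \mathcal{F}$, since it is the limit of the similarly marked groups $B \wr \Z_m$ as $m \to \infty$.
	As $\F_2$ is residually finite, $W_n(\F_2)$ is a limit of groups $W_n(B)$ with $B$ finite.
	Hence $W_n(\F_2) \in \mathcal{F}$ for all $n$, and so $\Lambda \in \mathcal{F}$.

	Define $\X = \{H \vee \Lambda : H \in \mathcal{F}\}$. This is a compact subset of $\mathcal{F}$.
	Its members map onto $\Lambda$, where the seven elements are distinct.
	The groups $H \vee \Lambda$ with $H$ finite are dense in $\X$, and they are amenable because $\Lambda$ is solvable.
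	Finally, for any $H \in \mathcal{F}$, the groups $H \vee W_n(\F_2) \vee \Lambda$ belong to $\X$ and converge to $H \vee \Lambda$.
	They are non-amenable because they map onto $W_n(\F_2)$, which contains $\F_2$.
\end{proof}

By Lemma~\ref{lemma:corner} we can fix $d = O(1/\eps)$ such that $7\kappa<\eps$.
For $H_1,H_2 \in \X$, let $T_i = \{e,a^{\pm1},b^{\pm1},c^{\pm1}\} \subset H_i$, and consider the Cayley graph of
\[
	G = \Gamma \times H_1 \times H_2
	\qquad \text{with respect to} \qquad
	S = \big(S_1 \times T_1 \times \{e\}\big) \cup \big(S_2 \times \{e\} \times T_2\big) \; .
\]
The set $S$ is symmetric, generates $G$, does not contain the identity, and has $28d$ elements.
Fix $s_1 \in S_1$, and let $v = (s_1,e,e) \in S$.

\begin{claim}\label{claim:phases}
	If $H_1$ is amenable and $H_2$ is not, then $\liminf_{t \to \infty} r_v(t) \ge 1-7\kappa$.
	If $H_2$ is amenable and $H_1$ is not, then $\limsup_{t \to \infty} r_v(t) \le 7\kappa$.
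\end{claim}

Let us deduce the theorem from the claim. Let $P$ be the transition operator of the simple random walk on $G$.
For each $n$, the probabilities $P^n(e,e)$ and $P^n(e,v)$ depend only on which words of length at most $n$ are trivial in $H_1$ and in $H_2$.
Since $p_t(g) = \sum_n e^{-t}\frac{t^n}{n!}P^n(e,g)$, it follows that for fixed $t$ the value $r_v(t)$ is a continuous function of $(H_1,H_2)$.
Hence, for every integer $k$, the sets
\[
	\{(H_1,H_2) : r_v(t) > 1-\eps \text{ for some } t>k\}
	\quad \text{and} \quad
	\{(H_1,H_2) : r_v(t) < \eps \text{ for some } t>k\}
\]
are open in $\X \times \X$. By Lemma~\ref{lemma:marked} and Claim~\ref{claim:phases} they are dense.
By Baire's theorem some pair $(H_1,H_2)$ belongs to all of them, and for this pair $\liminf r_v \le \eps$ and $\limsup r_v \ge 1-\eps$.
Running the argument with $\eps/2$ in place of $\eps$ makes both inequalities strict.

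For the lazy walk, whose transition operator is $\tilde P = (I+P)/2$, note that $L = 2(I-\tilde P)$.
Thus $r_v(t)$ is an average of the ratios $\tilde P^n(e,v)/\tilde P^n(e,e)$, with positive weights proportional to $\frac{(2t)^n}{n!}\tilde P^n(e,e)$.
The normalized weight of any fixed $n$ tends to $0$ as $t \to \infty$. So the lower limit of these ratios is at most $\liminf r_v$,
and their upper limit is at least $\limsup r_v$. This proves Theorem~\ref{thm:no limit}.

The idea behind the claim is that every step in $\Gamma_i$ comes with a step in $H_i$. For a walk that must return after a long time,
this multiplies the effective weight of $\Gamma_i$ by the spectral radius of $H_i$.
If exactly one of the two groups is non-amenable, the weights become unequal, and by Lemma~\ref{lemma:corner} even the slightest imbalance
makes the walk take almost all of its steps in the heavier factor.

\begin{proof}[Proof of Claim~\ref{claim:phases}]
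	Let $Q_i = \frac17\sum_{x \in T_i} R_x$, acting on $\ell^2(H_i)$. Then $2P = M_1+M_2$, where
	\[
		M_1 = P_1 \otimes Q_1 \otimes I \; , \qquad M_2 = P_2 \otimes I \otimes Q_2 \; .
	\]
	Put $m_i(t) = \langle M_i\psi_t,\psi_t\rangle$. By~\eqref{eq:psi}, $m_1(t)$ is the average of $r_g(t)$ over $g \in S_1 \times T_1 \times \{e\}$.
	Signed permutations of the coordinates of $\Gamma_1$ induce automorphisms of $G$ that preserve $S$, and they act transitively on $S_1$.
	So $m_1(t)$ is also the average of the seven numbers $r_{(s_1,x,e)}(t)$ with $x \in T_1$. They all lie in $[0,1]$, and one of them is $r_v(t)$. Therefore
	\begin{equation}\label{eq:seven}
		1 - 7(1-m_1(t)) \le r_v(t) \le 7m_1(t) \; .
	\end{equation}

	Next we show that for all $\theta \ge 0$,
	\begin{equation}\label{eq:tensor}
		\|M_1+\theta M_2\| = \rho\big(\|Q_1\|,\, \theta\|Q_2\|\big) \; .
	\end{equation}
	By the spectral theorem for $Q_1$ and $Q_2$, the left-hand side is the maximum of $\rho(x,\theta y)$ over $x$ in the spectrum of $Q_1$ and
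	$y$ in the spectrum of $Q_2$. Since $P_1$ and $P_2$ have non-negative entries, $\rho(x,y) \le \rho(x',y')$ whenever $|x| \le x'$ and $|y| \le y'$.
	Since $Q_i$ has non-negative entries, its spectrum contains $\|Q_i\|$. This proves~\eqref{eq:tensor}.

	Suppose that $H_1$ is amenable and $H_2$ is not. By Kesten's theorem $\|Q_1\|=1$, while $y = \|Q_2\|$ lies in $(0,1)$.
	From~\eqref{eq:psi}, and from~\eqref{eq:tensor} with $\theta=1$ and with $\theta=1/y$, we get
	\[
		\lim_{t\to\infty} \big(m_1(t)+m_2(t)\big) = \rho(1,y)
		\qquad \text{and} \qquad
		m_1(t) + \frac{m_2(t)}{y} \le \rho(1,1) \quad \text{for all } t \; .
	\]
	Subtracting and applying Lemma~\ref{lemma:corner},
	\[
		\frac{1-y}{y}\,\limsup_{t\to\infty} m_2(t) \le \rho(1,1)-\rho(1,y) \le \kappa(1-y) \; .
	\]
	Hence $\limsup m_2 \le \kappa$, and consequently $\liminf m_1 \ge \rho(1,y)-\kappa \ge 1-\kappa$.
	If instead $H_2$ is amenable and $H_1$ is not, the same argument with the indices exchanged gives $\limsup m_1 \le \kappa$.
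	Both parts of the claim now follow from~\eqref{eq:seven}.
\end{proof}

\paragraph{Passing to a finite graph.}
It remains to prove Corollary~\ref{cor:finite}. In the graph just constructed, choose times $t_1<\dots<t_{2k}$ at which the required strict inequalities hold.
The groups $H_1,H_2$ are limits of finite marked groups by Lemma~\ref{lemma:marked}, and $\Gamma$ is residually finite, being a free product of
residually finite groups~\cite{Gruenberg}. Taking products of finite approximations, we obtain for every $n$ a finite Cayley graph
of degree $28d$ whose ball of radius $n$ around the identity is isomorphic to that of $G$.
Its transition probabilities from $e$ to $e$ and from $e$ to $v$ at time $t_i$ differ from those in $G$ by at most the probability of making
at least $n$ jumps by time $t_{2k}$. For large $n$ all the inequalities therefore persist. \qed

\appendix
\section{Appendix: A lower bound in terms of the degree}\label{sec:appendix}

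The following observation shows that any graph as in Theorem~\ref{thm:no limit} has degree greater than $1/\eps$.

\begin{proposition}
	If $u,v$ are adjacent vertices in an unweighted Cayley graph with generating set $S$, then $\liminf_{t\to\infty} \ruv(t) \ge 1/|S|$.
\end{proposition}

\begin{proof}
	We may assume that $u=e$ and $v \in S$. Since $\psi_t \ge 0$, we have $P\psi_t \ge R_v\psi_t/|S|$ pointwise.
	Taking the inner product with the non-negative unit vector $R_v\psi_t$ and using~\eqref{eq:psi},
	\[
		\frac{1}{|S|} \le \langle P\psi_t, R_v\psi_t\rangle = \|P\|\, r_v(t) + o(1) \le r_v(t)+o(1) \; . \qedhere
	\]
\end{proof}

\end{document}
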